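\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Trajectories in first order mean field games]
{On uniqueness of trajectories in first order mean field games with general Hamiltonians}
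\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equilibria of variational first order mean field games with
Sobolev initial density are unique and pure: almost every agent has a single
trajectory, and different trajectories never meet. The Hamiltonian need not be
quadratic, the dimension is arbitrary, and both vacuum and density constraints
are allowed. We also solve the Monge problem for optimal transport with
congestion, from a piecewise Sobolev density to an arbitrary measure.
\end{abstract}

\maketitle

\section{Introduction}

We study the paths of individual agents in first order mean field games and in
optimal transport with congestion, and show that they are given by a flow.

Fix $T>0$ and $1<p<\infty$. Let $\cP$ be the space of probability measures on
the flat torus $\T^d$ with the weak topology, and put $\br v=(1+|v|^2)^{1/2}$.
A \emph{pair} $(m,v)$ consists of a continuous curve $m\colon[0,T]\to\cP$ and a
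Borel field $v\in L^p(dm_t\,dt;\R^d)$ with $\partial_tm+\divr(mv)=0$ in the
sense of distributions. Its cost is
\begin{equation}\label{eq-cost}
\cB(m,v)=\int_0^T\!\!\int_{\T^d}L(x,v(t,x))\,dm_t\,dt
+\int_0^T\cF(m_t)\,dt+\cG(m_T),
\end{equation}
where $\cF,\cG\colon\cP\to[0,\infty]$. A \emph{minimizer} is a pair of finite
cost which minimizes $\cB$ among pairs with the same $m_0$.

The Lagrangian $L$ is continuous, and we always assume that for some
$\Lambda\ge1$
\begin{gather}
\Lambda^{-1}\br v^p\le L(x,v)\le\Lambda\br v^p,\tag{L1}\\
L(x,v)+L(x,w)-2L\Big(x,\frac{v+w}2\Big)\ge
\frac{|v-w|^2}{\Lambda(\br v^p+\br w^p)},\tag{L2}\\
L(x+h,v)+L(x-h,v)-2L(x,v)\le\Lambda|h|^2\br v^p.\tag{L3}
\end{gather}
In particular $L(x,\cdot)$ is strictly convex. Some statements require in
addition that
\begin{equation}
L\in C^2,\qquad |D_x^iD_v^jL(x,v)|\le\Lambda\br v^{p-j}
\quad\text{for } i+j\le2.\tag{L4}
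\end{equation}

We call $\cF\colon\cP\to[0,\infty]$ \emph{admissible} if it is convex and lower
semicontinuous, and there is a constant $C$ such that
\begin{equation}\label{eq-adm}
\cF((\varphi_s)_\#\mu)+\cF((\varphi_{-s})_\#\mu)
\le2\cF(\mu)+Cs^2(1+\cF(\mu))
\end{equation}
whenever $\mu\in\cP$, $|s|\le1$ and $\varphi_s$ is the flow of a smooth
divergence free field of $C^1$ norm at most $1$. The usual congestion energies,
density constraints and $C^2$ potential energies are admissible
(Lemma~\ref{lem-examples}).

Let $\Gamma=C([0,T];\T^d)$ and $\ev_t(\gamma)=\gamma(t)$. A
\emph{representation} of $(m,v)$ is a probability measure $\eta$ on $\Gamma$
which is concentrated on absolutely continuous solutions of
$\dot\gamma=v(t,\gamma)$ and satisfies $(\ev_t)_\#\eta=m_t$ for all $t$. Every
pair has one. We call the pair \emph{pure} if there are a Borel set $E$ with
$m_0(E)=1$ and a Borel map $X\colon E\to\Gamma$, $x\mapsto(X_t(x))_t$, with
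$X_0(x)=x$, such that $X_\#m_0$ is its only representation. Absolutely
continuous measures are identified with their densities.

\begin{thm}\label{thm-main}
Let $\cF$ and $\cG$ be admissible. Let $(m,v)$ be a minimizer with
$\cF(m_0)<\infty$ and $m_0^{1/p}\in W^{1,p}(\T^d)$. Then $(m,v)$ is pure, and
$E$ and $X$ can be chosen so that the following holds.
\begin{enumerate}
\item For every $t\in[0,T]$ the map $X_t$ is injective on $E$ and $m_t$ is
absolutely continuous.
\item There is a constant $C$ such that for all $0<\eps<1$ and $r>0$ there is a
Borel set $E_{\eps,r}\subset E$ with $m_0(E_{\eps,r})\ge1-\eps$ on which
\[
\min_t|X_t(x)-X_t(y)|\le r\quad\Longrightarrow\quad
\max_t|X_t(x)-X_t(y)|\le e^{C/\eps^2}r.
\]
\end{enumerate}
\end{thm}

Under (L4) the terminal cost plays no role, and the condition on $m_0$ can be
localized.

\begin{thm}\label{thm-smooth}
Assume \textup{(L4)}. Let $\cF$ be admissible, let $\cG$ be arbitrary, and let
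$(m,v)$ be a minimizer.
\begin{enumerate}
\item All representations of $(m,v)$ are concentrated on one Borel set of
curves, no two of which meet at a time in $(0,T)$. If $m_t$ is absolutely
continuous for one $t\in(0,T)$, then it is so for all $t\in(0,T)$.
\item Suppose that $\cF(m_0)<\infty$ and that $m_0$ is concentrated on an open
set $U$ with $m_0^{1/p}\in W^{1,p}_{\rm loc}(U)$. If $d=1$ assume $U=\T^1$.
Then $(m,v)$ is pure.
\end{enumerate}
\end{thm}

Purity gives uniqueness of the minimizer without any strict convexity of $\cF$.

\begin{cor}\label{cor-unique}
Let the data be as in Theorem~\ref{thm-main}, or as in
Theorem~\ref{thm-smooth}\textup{(ii)} with $\cG$ convex. Then there is at most
one minimizer starting from $m_0$, up to changing $v$ on a $dm_t\,dt$-null set.
\end{cor}

\begin{proof}
Let $(m^1,v^1)$ and $(m^2,v^2)$ be minimizers. Define $(m,v)$ by $2m=m^1+m^2$
and $2mv=m^1v^1+m^2v^2$. By convexity it is a minimizer, and equality holds in
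the convexity inequality for the first term of \eqref{eq-cost}. Since
$L(x,\cdot)$ is strictly convex, $v^i=v$ almost everywhere for $dm^i_t\,dt$.

Let $\eta^i$ represent $(m^i,v^i)$. Then $(\eta^1+\eta^2)/2$ represents the pure
pair $(m,v)$, so it equals $X_\#m_0$. Thus both $\eta^i$ are concentrated on
$\{\gamma:\gamma=X(\gamma(0))\}$. They have the same initial marginal, and hence
$\eta^1=\eta^2$.
\end{proof}

Consider now the system of Lasry and Lions \cite{LL} with local coupling,
\begin{equation}\label{eq-mfg}
\begin{gathered}
-\partial_tu+H(x,Du)=f(x,m),\qquad \partial_tm-\divr(mD_PH(x,Du))=0,\\
m(0)=m_0,\qquad u(T)=u_T.
\end{gathered}
\end{equation}
For $H$ convex in $P$ and $f$ increasing in $m$, both of power growth, its weak
solutions were constructed by Cardaliaguet \cite{Car} and Cardaliaguet and
Graber \cite{CG}. They proved that for every weak solution the pair
$(m,-D_PH(x,Du))$ minimizes \eqref{eq-cost} with
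\[
L(x,v)=\sup_P\,(-P\cdot v-H(x,P)),\quad
\cF(\mu)=\int F(x,\mu(x))\,dx,\quad \cG(\mu)=\int u_T\,d\mu,
\]
where $\partial_mF=f$. Constants may be added to $L$, $F$ and $u_T$ without
changing the minimizers. So Theorem~\ref{thm-main} and
Lemma~\ref{lem-examples} give

\begin{cor}\label{cor-mfg}
Let $(u,m)$ be a weak solution of \eqref{eq-mfg} in the setting of \cite{CG}.
Suppose that, up to additive constants, $L$ satisfies \textup{(L1)--(L3)} and
$F$ is as in Lemma~\ref{lem-examples}\textup{(iii)}. Suppose also that
$u_T\in C^2$ and $m_0^{1/p}\in W^{1,p}\cap L^\infty$. Then exactly one
probability measure on solutions of
\[
\dot\gamma=-D_PH(\gamma,Du(t,\gamma))
\]
has time marginals $m_t$, and it is induced by an injective flow.
\end{cor}

The conditions on $L$ hold for $H=a(x)|P|^q$ with $q\ge2$ and $0<a\in C^2$, and
for $H=\br P^q$ with any $q>1$. In both cases $p=q/(q-1)$, and in the second
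case (L4) holds too. Every positive Lipschitz density is an allowed initial
datum.

Pure equilibria are classical when the coupling is nonlocal and smoothing, since
$u$ is then semiconcave; see for instance \cite{FS}. For local couplings a flow
is available when there is no vacuum and the solution is smooth \cite{Mun}, and
in dimension one \cite{CMP}. In the general weak theory the agents are described
only by a measure on paths \cite{Car,CMS,OPS}. To our knowledge it has remained
open whether this measure is unique, and whether agents who start at the same
point take the same path. The Sobolev estimates for the velocity in
\cite{GM,GMST} carry the weight $m$, so they do not place it within the theory
of DiPerna--Lions \cite{DL} and Ambrosio \cite{Amb}. For the games with density
constraints of \cite{CMS} the energy $\cF$ is not strictly convex, and the usual
proof that $m$ is unique is lost as well. Corollary~\ref{cor-unique} covers this
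case.

Next we prescribe the final distribution. This is optimal transport with
congestion \cite{BJO}, also called the planning problem \cite{GMST,OPS}. We
obtain an analogue of the theorems of Brenier \cite{Br91} and Gangbo--McCann
\cite{GMc}.

\begin{cor}\label{cor-monge}
Let $L$, $\cF$ and $m_0$ be as in Theorem~\ref{thm-smooth}\textup{(ii)}, and let
$\mu\in\cP$. Among probability measures $\eta$ on absolutely continuous curves
with $(\ev_0)_\#\eta=m_0$ and $(\ev_T)_\#\eta=\mu$, the functional
\begin{equation}\label{eq-lag}
\int\!\!\int_0^TL(\gamma,\dot\gamma)\,dt\,d\eta(\gamma)
+\int_0^T\cF((\ev_t)_\#\eta)\,dt
\end{equation}
has at most one minimizer of finite cost. This minimizer has the form
$X_\#m_0$ with $X_0(x)=x$.
\end{cor}

\begin{proof}
Let $\cG$ be $0$ at $\mu$ and $\infty$ elsewhere. For $\eta$ of finite cost put
$m_t=(\ev_t)_\#\eta$, and let $v$ be the conditional expectation of
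$\dot\gamma(t)$ given $(t,\gamma(t))$. Then $(m,v)$ is a pair. By Jensen's
inequality $\cB(m,v)$ is at most \eqref{eq-lag}, with equality exactly when
$\eta$ represents $(m,v)$. Since every pair has a representation, the minimizers
of \eqref{eq-lag} are the representations of the minimizers of $\cB$. Apply
Theorem~\ref{thm-smooth} and Corollary~\ref{cor-unique}.
\end{proof}

\begin{ex}
Let $d\ge2$, assume (L4), and let $\cF$ be a $C^2$ potential energy together with
the constraint $m\le\kappa$. Suppose that a crowd initially saturates an open
set, $m_0=\kappa\mathbf 1_U$. By Corollary~\ref{cor-monge} its optimal motion to
any prescribed distribution is unique and splits no mass. No regularity of
$\partial U$ is needed.
\end{ex}

Some condition on $m_0$ is necessary for purity, as one sees by transporting a
Dirac mass to Lebesgue measure with $\cF=0$. Our proof does not reach all
absolutely continuous data. It also does not cover $H=|P|^q$ with $q<2$, for
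which (L2) fails near $v=0$.

\begin{quest}
Does Theorem~\ref{thm-smooth}\textup{(ii)} hold for every $L$ satisfying
\textup{(L1)--(L4)} and every absolutely continuous $m_0$?
\end{quest}

\subsection{Idea of the proof of Theorem~\ref{thm-main}}

Translate a minimizer by a random vector of length at most $r$. On average the
cost grows by $O(r^2)$. Now merge all the translates into one pair, whose
velocity at a point is the mean of the velocities present there. This saves an
amount comparable to the variance of those velocities. The merged pair starts
from a mollification of $m_0$, which can be reached from $m_0$ in time $r^2$ at
cost $O(r^2)$. By minimality the variance is $O(r^2)$. Thus $v$ is Lipschitz on
average at each fixed scale. Translation estimates of this type go back to
Brenier \cite{Br99}, and were obtained for mean field games by duality in
\cite{CMS,PS,GM,GMST}. Convolutions serve as competitors in \cite{BM}.

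It is a known principle that an integral bound on the derivative of a vector
field controls the distortion of its flow on large sets. See Crippa and
De~Lellis \cite{CDL} and, under a lower Ricci bound, \cite{CN,KW,KL}. Weighted
second order bounds were used by Jacobs \cite{Jac} to construct flows for the
porous medium equation. One usually handles all scales at once with a maximal
function, and our bounds do not control a supremum over scales. We count scales
instead. Two trajectories whose distance crosses $n$ dyadic scales do so during
disjoint time intervals. By the Cauchy--Schwarz inequality this requires a total
oscillation of order $n^2$, while the first $n$ scales supply on average only
order $n$. This is an argument of Osgood type; other combinations of Osgood and
Sobolev conditions appear in \cite{LiLuo,DF}.

\section{Preliminaries}

We write $|x-y|$ for the distance on $\T^d=\R^d/\mathbb Z^d$, $B$ for the unit
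ball of $\R^d$, and $e_1,\dots,e_d$ for the standard basis. Constants $C$ may
depend on the data, on the minimizer and on the auxiliary vector fields and
cutoffs. They never depend on $r$ or $\eps$.

\subsection{Superposition principle}

\begin{thm}[{\cite[Theorem 8.2.1]{AGS}}]
Every pair has a representation.
\end{thm}

The cited theorem is stated in Euclidean space. To get the version above, push
the pair forward by a smooth isometric embedding $\T^d\subset\R^{2d}$. By
Fubini's theorem, the representations do not change when $v$ is modified on a
$dm_t\,dt$-null set.

\subsection{Admissible energies}

\begin{lem}\label{lem-examples}
The following functionals, and their finite sums, are admissible.
\begin{enumerate}
\item $\int g\,d\mu$, where $0\le g\in C^2(\T^d)$.
\item The functional equal to $0$ if $\mu\le\kappa\,dx$ and to $\infty$
otherwise.
\item The functional equal to $\int F(x,\mu(x))\,dx$ if $\mu\ll dx$ and to
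$\infty$ otherwise. Here $F\ge0$ is continuous, convex and uniformly superlinear
in the second variable, and $C^2$ in $x$ with $|D_xF|+|D_x^2F|\le C(1+F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Convexity and lower semicontinuity are standard. For (i), inequality
\eqref{eq-adm} is Taylor's formula for $s\mapsto g(\varphi_s(x))$. The functional
(ii) is invariant under $\varphi_s$, which preserves volume. For the same reason,
in (iii) we have $\cF((\varphi_s)_\#\mu)=\int F(\varphi_s(x),\mu(x))\,dx$. For
$|s|\le1$ the second derivative of the integrand in $s$ is at most
$C(1+F(\varphi_s(x),\mu(x)))$, and this is at most $C(1+F(x,\mu(x)))$ by
Gronwall's inequality.
\end{proof}

Let $\xi_1,\dots,\xi_d$ be smooth divergence free fields. For $h\in B$ let
$\varphi^h_s$ be the flow of $\xi_h=\sum h_i\xi_i$. Note that
$\varphi^{-h}_s=\varphi^h_{-s}$. A convex lower semicontinuous function on $\cP$
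is a supremum of continuous affine functions, so it satisfies Jensen's
inequality. Pairing $h$ with $-h$ in \eqref{eq-adm}, we get for admissible $\cF$
and small $|s|$
\begin{equation}\label{eq-jensen}
\cF\Big(\fint_B(\varphi^h_s)_\#\mu\,dh\Big)\le\cF(\mu)+Cs^2(1+\cF(\mu)).
\end{equation}

\subsection{The defect in Jensen's inequality}

\begin{lem}\label{lem-defect}
Let $(t,Y,V)$ be a measurable map from a finite measure space $(Z,\mathbf P)$ to
$[0,T]\times\T^d\times\R^d$, with $V\in L^p(\mathbf P)$. Let $\bar v$ be a Borel
field such that $\bar v(t,Y)$ is the conditional expectation of $V$ given
$(t,Y)$. Then there is a Borel function $R(t,y,w)\ge0$ such that
$R(t,y,\cdot)-L(y,\cdot)$ is affine for every $(t,y)$, and
\[
\int L(Y,V)\,d\mathbf P=\int L(Y,\bar v(t,Y))\,d\mathbf P
+\int R(t,Y,V)\,d\mathbf P.
\]
\end{lem}

\begin{proof}
Let $\pi(y,w)$ be the subgradient of least norm of $L(y,\cdot)$ at $w$. It is the
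pointwise limit of the gradients of the Moreau--Yosida regularizations, hence
Borel. Convexity and (L1) give $|\pi(y,w)|\le C\br w^{p-1}$. With
$\bar v=\bar v(t,y)$, put
\[
R(t,y,w)=L(y,w)-L(y,\bar v)-\pi(y,\bar v)\cdot(w-\bar v)\ge0.
\]
Since $\bar v(t,Y)\in L^p(\mathbf P)$, the function $\pi(Y,\bar v(t,Y))$ lies in
the dual Lebesgue space. It depends only on $(t,Y)$, so its product with
$V-\bar v(t,Y)$ has integral zero.
\end{proof}

\subsection{Variations of the Lagrangian}

For $1\le\lambda\le2$ we have $\lambda v=(2-\lambda)v+(\lambda-1)2v$. Hence
convexity and (L1) give
\begin{equation}\label{eq-speed}
L(x,\lambda v)\le(1+C(\lambda-1))L(x,v).
\end{equation}

\begin{lem}\label{lem-second}
Assume \textup{(L4)} and fix $M>0$. For $h\in B$ and $|a|,|b|\le M$ put
\[
y(s)=\varphi^h_{sa}(x),\qquad w(s)=D\varphi^h_{sa}(x)v+sb\,\xi_h(y(s)).
\]
There are $s_0>0$ and $C$, independent of $x,v,h,a,b$, such that for $|s|\le s_0$
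\[
L(y(s),w(s))+L(y(-s),w(-s))\le2L(x,v)+Cs^2\br v^p.
\]
\end{lem}

\begin{proof}
For $|s|\le1$ we have $|y'|+|y''|\le C$ and $|w'|+|w''|\le C\br v$. So
$\br v/2\le\br{w(s)}\le2\br v$ for small $|s|$. By the chain rule and (L4), the
second derivative of $L(y(s),w(s))$ is then bounded by $C\br v^p$.
\end{proof}

\section{Averaging a minimizer}\label{sec-average}

From now on $v$ is a fixed Borel field defined at every point. Put
$\ell(t,x)=\br{v(t,x)}^p$.

\begin{defn}\label{def-control}
A pair $(m,v)$ is \emph{controlled} on a set $W\subset[0,T]\times\T^d$ if there
are $r_0>0$ and $C$ with the following property. For each $0<r\le r_0$ there is a
Borel function $g_r\colon[0,T]\times\T^d\to[0,\infty]$ such that
\begin{equation}\label{eq-gbound}
\int_0^T\!\!\int g_r\,dm_t\,dt\le C,
\end{equation}
and for all $(t,x),(t,y)\in W$ with $|x-y|\le r$
\begin{equation}\label{eq-pointwise}
|v(t,x)-v(t,y)|^2\le
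r^2\big(\ell(t,x)+\ell(t,y)\big)\big(g_r(t,x)+g_r(t,y)\big).
\end{equation}
\end{defn}

Fix smooth divergence free fields $\xi_1,\dots,\xi_d$ and a smooth function
$\zeta\colon[0,T]\to[0,1]$. Let $S=\bigcup_i\supp\xi_i$. Let $I\subset[0,T]$ be a
nondegenerate compact interval on which $\zeta=1$. Let $O\subset\T^d$ be an open
set such that $\xi_i=e_i$ in a neighborhood of $\overline O$ for all $i$.

\begin{prop}\label{prop-control}
Let $\cF$ be admissible and let $(m,v)$ be a minimizer. Assume all three of the
following.
\begin{enumerate}
\item Either \textup{(L4)} holds, or $\zeta\equiv1$ and $\xi_i\equiv e_i$ for all
$i$.
\item Either $\zeta(T)=0$, or $\cG$ is admissible.
\item Either $\zeta(0)=0$, or else $\zeta(0)=1$, $\cF(m_0)<\infty$, and $m_0$ has
a density with $m_0^{1/p}$ of class $W^{1,p}$ in a neighborhood of $S$.
\end{enumerate}
Then $(m,v)$ is controlled on $I\times O$.
\end{prop}

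We first construct the averaged pair. Let $r>0$ be small. On
$[0,T]\times\T^d\times B$, with the measure $d\mathbf P=|B|^{-1}dm_t(x)\,dt\,dh$,
define
\[
Y=\varphi^h_{r\zeta(t)}(x),\qquad
V=D\varphi^h_{r\zeta(t)}(x)\,v(t,x)+r\zeta'(t)\,\xi_h(Y).
\]
Then $V\in L^p(\mathbf P)$. Let $\bar v$ and $R$ be as in Lemma~\ref{lem-defect},
and put
\[
\bar m_t=\fint_B(\varphi^h_{r\zeta(t)})_\#m_t\,dh,\qquad
\cD=\int R(t,Y,V)\,d\mathbf P.
\]

\begin{lem}\label{lem-upper}
Under the assumptions of Proposition~\ref{prop-control}, $(\bar m,\bar v)$ is a
pair and
\begin{equation}\label{eq-upper}
\cB(\bar m,\bar v)\le\cB(m,v)+Cr^2-\cD.
\end{equation}
\end{lem}

\begin{proof}
The curve $\bar m$ is continuous, and $d\bar m_t\,dt$ is the image of $\mathbf P$
under $(t,Y)$. In particular $\bar v\in L^p(d\bar m_t\,dt)$. For
$\psi\in C_c^\infty((0,T)\times\T^d)$ and fixed $h$ we have
\[
(\partial_t+v\cdot\nabla_x)\big[\psi(t,Y)\big]
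=(\partial_t\psi)(t,Y)+(\nabla\psi)(t,Y)\cdot V.
\]
By the continuity equation for $(m,v)$, the left side has $\mathbf P$-integral
zero. In the integral of the right side we may replace $V$ by $\bar v(t,Y)$. This
is the continuity equation for $(\bar m,\bar v)$.

Pairing $h$ with $-h$ gives
\[
\int L(Y,V)\,d\mathbf P\le\int_0^T\!\!\int L(x,v)\,dm_t\,dt+Cr^2.
\]
Indeed, under (L4) this follows from Lemma~\ref{lem-second} with $s=r$,
$a=\zeta(t)$ and $b=\zeta'(t)$. In the other case of (i) we have $Y=x+rh$ and
$V=v(t,x)$, and it follows from (L3). By Lemma~\ref{lem-defect}, the first term
of $\cB(\bar m,\bar v)$ equals $\int L(Y,V)\,d\mathbf P-\cD$.

By \eqref{eq-jensen} we have
$\int_0^T\cF(\bar m_t)\,dt\le\int_0^T\cF(m_t)\,dt+Cr^2$. Finally
$\cG(\bar m_T)\le\cG(m_T)+Cr^2$, since by (ii) either $\bar m_T=m_T$ or
\eqref{eq-jensen} applies to $\cG$.
\end{proof}

The pair $(\bar m,\bar v)$ need not start from $m_0$. The next lemma corrects
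this.

\begin{lem}\label{lem-lower}
Under the assumptions of Proposition~\ref{prop-control},
\begin{equation}\label{eq-lower}
\cB(m,v)\le\cB(\bar m,\bar v)+Cr^2.
\end{equation}
\end{lem}

\begin{proof}
If $\zeta(0)=0$ then $\bar m_0=m_0$, and the claim follows from minimality. So
assume the second alternative in (iii). The density of $(\varphi^h_s)_\#m_0$ is
$\rho^h_s=m_0\circ\varphi^h_{-s}$. For $0\le s\le r$ put
\begin{align*}
\nu_s&=\fint_B\rho^h_s\,dh=\frac12\fint_B(\rho^h_s+\rho^h_{-s})\,dh,\\
J_s&=\fint_B\rho^h_s\,\xi_h\,dh=\frac12\fint_B(\rho^h_s-\rho^h_{-s})\,\xi_h\,dh.
\end{align*}
Then $\partial_s\nu_s+\divr J_s=0$, $\nu_0=m_0$ and $\nu_r=\bar m_0$. Also
$|J_s|\le C\nu_s$, and we read $0/0$ as $0$ below. By \eqref{eq-jensen} we have
$\cF(\nu_s)\le C$.

Let $\omega=m_0^{1/p}$. The function $(a,j)\mapsto|j|^p/a^{p-1}$ is convex, and
$|a-b|\le p(a+b)^{1-1/p}|a^{1/p}-b^{1/p}|$ for $a,b\ge0$. Therefore
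\begin{equation}\label{eq-flux}
\int\frac{|J_s|^p}{\nu_s^{p-1}}\,dx\le
C\fint_B\|\omega\circ\varphi^h_{-s}-\omega\circ\varphi^h_s\|_{L^p}^p\,dh
\le Cs^p.
\end{equation}
To check the last inequality, note that the flows preserve $S$ and fix its
complement pointwise. So we may multiply $\omega$ by a cutoff equal to $1$ near
$S$ and assume $\omega\in W^{1,p}(\T^d)$. Since the flows preserve volume, the
norm in \eqref{eq-flux} is at most $2s\|\xi_h\|_\infty\|\nabla\omega\|_{L^p}$.
This holds for smooth $\omega$ by integration along the flow, and in general by
density.

Put $\tau=r^2$ and $\lambda=T/(T-\tau)$. We may assume $\tau\le T/2$. Define
\[
(\tilde m_t,\tilde v_t)=
\begin{cases}
\big(\nu_{t/r},\ J_{t/r}/(r\nu_{t/r})\big),&0\le t\le\tau,\\[2pt]
\big(\bar m_{\lambda(t-\tau)},\ \lambda\bar v(\lambda(t-\tau),\cdot)\big),
&\tau<t\le T.
\end{cases}
\]
Both pieces solve the continuity equation and $\tilde m$ is continuous at $\tau$.
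By \eqref{eq-flux}, for $t\le\tau$ we have
$\int|\tilde v_t|^p\,d\tilde m_t\le C(t/r^2)^p\le C$. So $(\tilde m,\tilde v)$ is
a pair from $m_0$ to $\bar m_T$, and the interval $[0,\tau]$ contributes at most
$Cr^2$ to its cost. By \eqref{eq-speed} and $\cF,\cG\ge0$, the rest of the cost is
at most $(1+Cr^2)\cB(\bar m,\bar v)$. Since $\cB(\bar m,\bar v)\le C$ by
\eqref{eq-upper}, the minimality of $(m,v)$ gives \eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-control}]
By \eqref{eq-upper} and \eqref{eq-lower} we have $\cD\le Cr^2$. If $r<1/4$ is
small enough, then $Y=x+rh$ and $V=v(t,x)$ for all $(t,x)\in I\times O$ and
$h\in B$. On $I\times O$ put
\[
g_r(t,x)=\frac{2^d\Lambda}{r^2}\fint_{B_r(x)}R(t,z,v(t,x))\,dz,
\]
and put $g_r=0$ elsewhere. Since $R\ge0$, the integral in \eqref{eq-gbound} is at
most $2^d\Lambda r^{-2}\cD\le C$.

Let $(t,x),(t,y)\in I\times O$ with $|x-y|\le r$. Write $v_1=v(t,x)$,
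$v_2=v(t,y)$ and $w=(v_1+v_2)/2$. For every $z$, the properties of $R$ and (L2)
give
\begin{align*}
R(t,z,v_1)+R(t,z,v_2)&\ge R(t,z,v_1)+R(t,z,v_2)-2R(t,z,w)\\
&=L(z,v_1)+L(z,v_2)-2L(z,w)\\
&\ge\frac{|v_1-v_2|^2}{\Lambda(\ell(t,x)+\ell(t,y))}.
\end{align*}
Average this over the ball of radius $r/2$ centered at the midpoint of $x$ and
$y$. That ball is contained in both $B_r(x)$ and $B_r(y)$, and has $2^{-d}$ times
their volume. We obtain \eqref{eq-pointwise}.
\end{proof}

\section{Control of distances}\label{sec-distance}

The first three results of this section do not use minimality. Let $(m,v)$ be
any pair controlled on a set $W$. Put $r_j=2^{-j}$ for $j\ge1$, and fix $j_0\ge1$
such that $g_{r_j}$ is defined for all $j\ge j_0$. For $\gamma\in\Gamma$ and
$j\ge j_0$ let
\[
A(\gamma)=\int_0^T\ell(t,\gamma(t))\,dt,\qquad
G_j(\gamma)=\int_0^Tg_{r_j}(t,\gamma(t))\,dt.
\]
These functions are Borel. By \eqref{eq-gbound} there is $C_0\ge1$ such that every
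representation $\eta$ satisfies
\begin{equation}\label{eq-mean}
\int A\,d\eta\le C_0,\qquad\int G_j\,d\eta\le C_0\quad(j\ge j_0).
\end{equation}
Let $\Gamma_W$ be the set of integral curves $\gamma$ of $v$ with
\[
A(\gamma)+\sum_{j\ge j_0}j^{-3/2}G_j(\gamma)<\infty.
\]
It is Borel, because the integral form of the differential equation need only be
checked at rational times. By \eqref{eq-mean}, every representation is
concentrated on $\Gamma_W$.

\begin{lem}\label{lem-cross}
Let $\gamma,\sigma\in\Gamma_W$, and let $J$ be a compact interval over which both
graphs lie in $W$. Let $n>k\ge j_0$. If $\min_J|\gamma-\sigma|\le r_n$ and
$\max_J|\gamma-\sigma|\ge r_k$, then
\begin{equation}\label{eq-cross}
(n-k)^2\le4\big(A(\gamma)+A(\sigma)\big)
\sum_{j=k}^{n-1}\big(G_j(\gamma)+G_j(\sigma)\big).
\end{equation}
\end{lem}

\begin{proof}
The function $\delta=|\gamma-\sigma|$ is absolutely continuous, and
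$|\delta'|\le|v(t,\gamma)-v(t,\sigma)|$ almost everywhere. For each $k\le j<n$
there is an open interval $J_j\subset J$ on which $r_{j+1}<\delta<r_j$, and at
whose two ends $\delta$ takes the values $r_{j+1}$ and $r_j$ in some order. These
intervals are disjoint. So the numbers
\[
a_j=\int_{J_j}\big(\ell(t,\gamma(t))+\ell(t,\sigma(t))\big)\,dt
\]
have sum at most $A(\gamma)+A(\sigma)$. By \eqref{eq-pointwise} with $r=r_j$ and
the Cauchy--Schwarz inequality,
\[
\frac{r_j}2\le\int_{J_j}|\delta'|\,dt\le
r_j\,a_j^{1/2}\big(G_j(\gamma)+G_j(\sigma)\big)^{1/2}.
\]
Divide by $r_j$, sum over $j$, and apply the Cauchy--Schwarz inequality to the
sum.
\end{proof}

\begin{cor}\label{cor-nonbranch}
Let $\gamma,\sigma\in\Gamma_W$, and let $J$ be a compact interval over which both
graphs lie in $W$. If $\gamma$ and $\sigma$ agree at one time in $J$, then they
agree on $J$.
\end{cor}

\begin{proof}
Otherwise \eqref{eq-cross} holds for a fixed $k$ and all $n>k$. By the definition
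of $\Gamma_W$ its right side is $O(n^{3/2})$. This is a contradiction for large
$n$.
\end{proof}

\begin{lem}\label{lem-quant}
Suppose that $W=I\times\T^d$ for a compact interval $I$, and let $\eta$ be a
representation.
\begin{enumerate}
\item For $0<\eps<1$ and $r>0$ there is a Borel set
$\Gamma_{\eps,r}\subset\Gamma_W$ with $\eta(\Gamma_{\eps,r})\ge1-\eps$ on which
$\min_I|\gamma-\sigma|\le r$ implies $\max_I|\gamma-\sigma|\le e^{C/\eps^2}r$.
\item If $m_s$ is absolutely continuous for some $s\in I$, then $m_t$ is
absolutely continuous for all $t\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $N$ be the least integer greater than $64C_0^2/\eps^2$, and put
$K=\sqrt d\,2^{j_0+N}$. Then $K\le e^{C/\eps^2}$. If $r>2^{-j_0-N}$, then $Kr$
exceeds the diameter of $\T^d$ and we take $\Gamma_{\eps,r}=\Gamma_W$.

Otherwise choose $n$ with $r_{n+1}<r\le r_n$. Then $k=n-N\ge j_0$. Let
\[
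\Gamma_{\eps,r}=\Big\{\gamma\in\Gamma_W:\ A(\gamma)\le\frac{2C_0}\eps,\quad
\sum_{j=k}^{n-1}G_j(\gamma)\le\frac{2C_0N}\eps\Big\}.
\]
By \eqref{eq-mean} and Markov's inequality, $\eta(\Gamma_{\eps,r})\ge1-\eps$. For
two curves in this set the right side of \eqref{eq-cross} is at most
$64C_0^2N/\eps^2<N^2$. So by Lemma~\ref{lem-cross}, if
$\min_I|\gamma-\sigma|\le r$ then $\max_I|\gamma-\sigma|<r_k<2^{N+1}r\le Kr$.

(ii) Fix $\eps$, and choose $M$ so that the set where the density of $m_s$
exceeds $M$ has $m_s$-measure at most $\eps$. Let $\Gamma'$ consist of those
$\gamma\in\Gamma_{\eps,r}$ for which this density is at most $M$ at $\gamma(s)$.
Then $\eta(\Gamma')\ge1-2\eps$. If $Q$ is a cube of diameter at most $r$, the
curves of $\Gamma'$ which lie in $Q$ at time $t$ lie in one closed ball of radius
$Kr$ at time $s$. Hence they have $\eta$-measure at most $M(2Kr)^d$.

A compact Lebesgue null set $Z$ can be covered by $o(r^{-d})$ such cubes as
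$r\to0$. Since $M$ and $K$ do not depend on $r$, we get $m_t(Z)\le2\eps$. Thus
$m_t(Z)=0$, and the claim follows by inner regularity.
\end{proof}

We now return to minimizers. Suppose that all representations of a pair are
concentrated on a Borel set $\Gamma_*$ on which $\ev_0$ is injective. By the
Lusin--Souslin theorem, $E=\ev_0(\Gamma_*)$ is Borel and so is the inverse map
$X\colon E\to\Gamma_*$. Every representation then satisfies
$\eta=X_\#(\ev_0)_\#\eta=X_\#m_0$. So to prove purity it suffices to find such a
set $\Gamma_*$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Proposition~\ref{prop-control} with $\xi_i\equiv e_i$ and $\zeta\equiv1$. It
shows that $(m,v)$ is controlled on $W=[0,T]\times\T^d$. By
Corollary~\ref{cor-nonbranch}, every $\ev_t$ is injective on $\Gamma_*=\Gamma_W$.
Hence $(m,v)$ is pure and every $X_t$ is injective. The remaining assertions
follow from Lemma~\ref{lem-quant}, with $s=0$ and
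$E_{\eps,r}=X^{-1}(\Gamma_{\eps,r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
(i) For $k\ge3$ let $I_k=[T/k,T-T/k]$ and $W_k=I_k\times\T^d$. Take
$\xi_i\equiv e_i$ and a function $\zeta$ which equals $1$ on $I_k$ and vanishes at
$0$ and $T$. By Proposition~\ref{prop-control}, $(m,v)$ is controlled on $W_k$. So
every representation is concentrated on $\Gamma_0=\bigcap_k\Gamma_{W_k}$.

Suppose that two curves of $\Gamma_0$ meet at a time in $(0,T)$. By
Corollary~\ref{cor-nonbranch} they agree on $I_k$ for all large $k$, and by
continuity they agree on $[0,T]$. The statement about absolute continuity follows
from Lemma~\ref{lem-quant}(ii).

(ii) We claim that $U$ is covered by countably many open sets $O_l$ such that
$(m,v)$ is controlled on $W'_l=[0,T/2]\times O_l$. Take $\zeta$ equal to $1$ on
$[0,T/2]$ with $\zeta(T)=0$. If $U=\T^d$, apply Proposition~\ref{prop-control}
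with $\xi_i\equiv e_i$ and $O=\T^d$.

Otherwise $d\ge2$. Cover $U$ by countably many small balls $O_l$ with
$\overline{O_l}\subset U$. For a given $l$, let $\chi$ be a smooth cutoff which
equals $1$ near $\overline{O_l}$ and is supported in a coordinate ball inside $U$.
For each $i$ choose $j\ne i$ and put
\[
\xi_i=\partial_j(\chi x_j)\,e_i-\partial_i(\chi x_j)\,e_j.
\]
This field is divergence free, has compact support in $U$, and equals $e_i$ near
$\overline{O_l}$. So Proposition~\ref{prop-control} applies again, and the claim
follows.

Every representation is concentrated on
\[
\Gamma_*=\Gamma_0\cap\ev_0^{-1}(U)\cap\bigcap_l\Gamma_{W'_l}.
\]
Let $\gamma,\sigma\in\Gamma_*$ start at the same point, and choose $O_l$
containing it. Both curves stay in $O_l$ during some interval $[0,\tau]$ with
$0<\tau\le T/2$. By Corollary~\ref{cor-nonbranch} they agree on $[0,\tau]$, and
then by (i) they agree on $[0,T]$. Thus $\ev_0$ is injective on $\Gamma_*$, and
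$(m,v)$ is pure.
\end{proof}

\small
\begin{thebibliography}{GMST}

\bibitem[Amb]{Amb} L. Ambrosio, \emph{Transport equation and Cauchy problem for
$BV$ vector fields}, Invent. Math. 158 (2004).

\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, second edition,
Birkh\"auser, 2008.

\bibitem[BM]{BM} A. Baradat and L. Monsaingeon, \emph{Small noise limit and
convexity for generalized incompressible flows, Schr\"odinger problems, and
optimal transport}, Arch. Ration. Mech. Anal. 235 (2020).

\bibitem[Br91]{Br91} Y. Brenier, \emph{Polar factorization and monotone
rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).

\bibitem[Br99]{Br99} Y. Brenier, \emph{Minimal geodesics on groups of
volume-preserving maps and generalized solutions of the Euler equations}, Comm.
Pure Appl. Math. 52 (1999).

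\bibitem[BJO]{BJO} G. Buttazzo, C. Jimenez and E. Oudet, \emph{An optimization
problem for mass transportation with congested dynamics}, SIAM J. Control Optim.
48 (2009).

\bibitem[Car]{Car} P. Cardaliaguet, \emph{Weak solutions for first order mean
field games with local coupling}, arXiv:1305.7015.

\bibitem[CG]{CG} P. Cardaliaguet and P. J. Graber, \emph{Mean field games systems
of first order}, arXiv:1401.1789.

\bibitem[CMS]{CMS} P. Cardaliaguet, A. R. M\'esz\'aros and F. Santambrogio,
\emph{First order mean field games with density constraints: pressure equals
price}, arXiv:1507.02019.

\bibitem[CMP]{CMP} P. Cardaliaguet, S. Munoz and A. Porretta, \emph{Free boundary
regularity and support propagation in mean field games and optimal transport},
J. Math. Pures Appl. (2024).

\bibitem[CN]{CN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of
tangent cones for spaces with a lower Ricci curvature bound and applications},
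Ann. of Math. 176 (2012).

\bibitem[CDL]{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity
results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).

\bibitem[DF]{DF} G. De Philippis and L. Franchi, \emph{Osgood meets
Ambrosio--DiPerna--Lions}, arXiv:2607.28118.

\bibitem[DL]{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential
equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem[FS]{FS} M. Fischer and F. J. Silva, \emph{On the asymptotic nature of
first order mean field games}, arXiv:1903.03602.

\bibitem[GMc]{GMc} W. Gangbo and R. J. McCann, \emph{The geometry of optimal
transportation}, Acta Math. 177 (1996).

\bibitem[GM]{GM} P. J. Graber and A. R. M\'esz\'aros, \emph{Sobolev regularity for
first order mean field games}, arXiv:1708.06190.

\bibitem[GMST]{GMST} P. J. Graber, A. R. M\'esz\'aros, F. J. Silva and D. Tonon,
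\emph{The planning problem in mean field games as regularized mass transport},
arXiv:1811.02706.

\bibitem[Jac]{Jac} M. Jacobs, \emph{Lagrangian solutions to the porous media
equation and reaction diffusion systems}, preprint, 2022.

\bibitem[KL]{KL} V. Kapovitch and N. Li, \emph{On dimensions of tangent cones in
limit spaces with lower Ricci curvature bounds}, arXiv:1506.02949.

\bibitem[KW]{KW} V. Kapovitch and B. Wilking, \emph{Structure of fundamental
groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem[LL]{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J.
Math. 2 (2007).

\bibitem[LiL]{LiLuo} H. Li and D. Luo, \emph{A unified treatment for ODEs under
Osgood and Sobolev type conditions}, Bull. Sci. Math. 139 (2015).

\bibitem[Mun]{Mun} S. Munoz, \emph{Classical and weak solutions to local
first-order mean field games through elliptic regularity}, Ann. Inst. H.
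Poincar\'e C Anal. Non Lin\'eaire 39 (2022).

\bibitem[OPS]{OPS} C. Orrieri, A. Porretta and G. Savar\'e, \emph{A variational
approach to the mean field planning problem}, arXiv:1807.09874.

\bibitem[PS]{PS} A. Prosinski and F. Santambrogio, \emph{Global-in-time regularity
via duality for congestion-penalized mean field games}, Stochastics 89 (2017).

\end{thebibliography}

\end{document}
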